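# Holomorphic iteration follows the flow of f(z) − z: hyperbolic step, rate of convergence and recurrence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a holomorphic self-map of the upper half-plane with Denjoy–Wolff point $\infty$. We prove that every orbit of $f$ is asymptotic, in the hyperbolic metric, to a trajectory of $\dot z=f(z)-z$. Neither univalence nor boundary regularity is assumed. We use this to solve three problems for arbitrary parabolic maps.

1. We characterize the hyperbolic step in terms of the Herglotz data.
2. We determine, up to absolute constants, the time an orbit needs to reach a given modulus. This gives the sharp universal rate $n^{-1/2}$ in the Denjoy–Wolff theorem.
3. We give a necessary and sufficient integral test for orbits to be Blaschke sequences, and hence for recurrence of inner functions.

## 1. Introduction

Let $\mathbb H$ be the upper half-plane, with the hyperbolic distance $d$ of the metric $|dz|/\operatorname{Im}z$. Throughout, $f:\mathbb H\to\mathbb H$ is holomorphic, has no fixed point, and has Denjoy–Wolff point $\infty$. Equivalently,

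$$p(z):=f(z)-z=\alpha z+\beta+\int_{\mathbb R}\frac{1+sz}{s-z}\,d\mu(s)\not\equiv0,$$

where $\alpha\ge0$, $\beta\in\mathbb R$, and $\mu$ is a finite positive measure. We write $z_n=x_n+iy_n=f^n(z_0)$ for an orbit.

The map is *hyperbolic* if $\alpha>0$ and *parabolic* if $\alpha=0$. It has *zero step* if $d(z_n,z_{n+1})\to0$ and *positive step* otherwise; this does not depend on $z_0$. Hyperbolic maps have positive step, so there are three *types*. Continuous semigroups are classified in the same way.

### Previous results

**Rates.** Betsakos [4] proved that the trajectories of a parabolic semigroup escape at least as fast as $\sqrt t$. Cruz-Zamorano and Zarvalis [13] characterized the semigroups attaining this rate. They pointed out that no universal bound was known for discrete orbits of zero step; their paper [14] treats the other two types.

Christodoulou and Zarvalis [10] then proved $|z_n|\ge n^{1/4-o(1)}$, and $|z_n|\ge n^{1/2-o(1)}$ for non-tangential orbits. Both bounds assume that the Koenigs function of $f$ is not onto $\mathbb C$. They obtain a sharper estimate when its image has non-polar boundary.

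Their method extends that of Bracci and Roth [8]. It attaches to $f$ a semigroup on a subdomain, built from the Koenigs function. That function is itself defined through the iterates, and is rarely computable.

**Step.** Deciding the step of a parabolic map from the map itself is a classical problem; see the introduction of [12]. Criteria under boundary regularity assumptions appear in [6, 11]. The most general results I know are those of Contreras, Cruz-Zamorano and Rodríguez-Piazza [12], which extend work of Aaronson [3]. They settle three cases:

- $\int|s|\,d\mu<\infty$;
- $\mu$ is symmetric;
- $\mu$ has infinite first moment on one half-line and finite second moment on the other.

**Recurrence.** If $f$ is inner, its boundary map is ergodic exactly when $f$ has zero step [2, 15]. It is recurrent (conservative) exactly when $\sum y_n/|z_n|^2=\infty$, and otherwise almost every boundary orbit tends to $\infty$ [1, 15]; see also [5].

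The behaviour of this series was known in special cases. These include compactly supported $\mu$ [3], the case $\int s^2d\mu<\infty$ (see [17]), and certain maps associated with the domain of attraction of the normal law [22].

### New results

By Berkson and Porta's theorem (see [7, Chapter 10]), the equation $\dot z=p(z)$ generates a semigroup $(\phi_t)_{t\ge0}$ of holomorphic self-maps of $\mathbb H$ with Denjoy–Wolff point $\infty$. Its Koenigs function is explicit:

$$h(z)=\int_i^z\frac{d\zeta}{f(\zeta)-\zeta},\qquad h\circ\phi_t=h+t.$$

Iterating $f$ is Euler's method, with step size one, for this equation. The first theorem says that, up to a change of time, the method stays accurate forever.

**Theorem A (shadowing).** *The map $f$ and the semigroup $(\phi_t)$ have the same type. For every $z_0\in\mathbb H$ the sequence $\operatorname{Im}h(z_n)$ is bounded, and there are $w\in\mathbb H$ and times $t_n\ge0$ such that*

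$$d\big(z_n,\phi_{t_n}(w)\big)\to0,\qquad t_{n+1}-t_n\to\frac{\log(1+\alpha)}{\alpha},$$

*where the last quotient means $1$ if $\alpha=0$. If $f$ has zero step, then $w$ can be chosen arbitrarily and the distance is $O(d(z_n,z_{n+1}))$.*

**Theorem B (step).** *Let $f$ be parabolic, and put*

$$J_\pm=\int_{\pm s>1}\frac{s^2\,d\mu(s)}{|p(i|s|)|^2}.$$

*Then $f$ has positive step if and only if $A=\lim_{y\to\infty}1/p(iy)$ exists in $\mathbb R$ and*

$$(A\ge0\ \text{ and }\ J_+<\infty)\qquad\text{or}\qquad(A\le0\ \text{ and }\ J_-<\infty).$$

For example, let $\mu$ have density $(1+|s|)^{-1-\gamma_\pm}$ on $\pm s>0$, where $0<\gamma_-<1$ and $\gamma_-\le\gamma_+$. Then $|p(iy)|\asymp y^{1-\gamma_-}$, so the step is positive exactly when $\gamma_+>2\gamma_-$. The results of [12] cover $\gamma_+=\gamma_-$ and $\gamma_+>2$.

**Theorem C (rate).** *There is an absolute constant $C$ such that, for every parabolic $f$, every orbit, and all sufficiently large $n$,*

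$$\frac n4\le\int_1^{|z_n|}\frac{dy}{|f(iy)-iy|}\le Cn.\tag{1.1}$$

*Moreover, for every $f$, parabolic or hyperbolic,*

$$\lim_{n\to\infty}\frac{|z_n|^2}{n}=2\sup_{y>0}\,y\,|f(iy)-iy|\in(0,\infty].\tag{1.2}$$

*This limit is finite if and only if $\alpha=0$, $\int s^2d\mu<\infty$ and $\beta=\int s\,d\mu$. In that case $z_n/\sqrt n\to i\sqrt{2\int(1+s^2)\,d\mu}$.*

Conjugate by $z\mapsto i(1+z)/(1-z)$ and bound the supremum in (1.2) below by its value at $y=1$. This gives a quantitative Denjoy–Wolff theorem.

**Corollary.** *If $\psi$ is any holomorphic self-map of the unit disc $\mathbb D$ with Denjoy–Wolff point $1$, then for all $z\in\mathbb D$ the following limit exists and satisfies*

$$\lim_{n\to\infty}n\,|\psi^n(z)-1|^2\le\frac{|1-\psi(0)|}{|\psi(0)|}.$$

*Equality holds for the conjugates of $f(z)=z-c/z$, $c>0$.*

**Theorem D (recurrence).** *For every $f$ and every orbit,*

$$\sum_n\frac{y_n}{|z_n|^2}=\infty\quad\Longleftrightarrow\quad\int_1^\infty\operatorname{Im}\frac1{iy-f(iy)}\,\frac{dy}y=\infty.$$

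Thus Theorems B and D decide ergodicity and recurrence for all parabolic inner functions. In Section 7 we also show that the recurrence of $f$ is equivalent to that of an explicit classical random walk.

The use of $dz/(f(z)-z)$ to approximate Fatou coordinates is classical at an *analytic* parabolic fixed point; see, for example, [9]. Here no expansion at the fixed point is available. Its replacement is Proposition 3.1, which bounds the error at each step by the loss in the Schwarz–Pick inequality. These losses telescope.

## 2. Preliminaries

A *Pick function* is a holomorphic map $P:\mathbb H\to\mathbb H\cup\mathbb R$ that is not identically zero. It has no zeros, and $-1/P$ is again a Pick function. It has a representation

$$P(z)=a_Pz+b_P+\int\Big(\frac1{s-z}-\frac s{1+s^2}\Big)d\sigma_P(s),$$

with $a_P\ge0$, $b_P\in\mathbb R$, $\sigma_P\ge0$ and $\int(1+s^2)^{-1}d\sigma_P<\infty$. This formula also defines $P$ on $\mathbb C\setminus\operatorname{supp}\sigma_P$. We have $P(z)/z\to a_P$ as $z\to\infty$ non-tangentially.

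The Schwarz–Pick inequality gives $|P'(z)|\le|P(z)|/\operatorname{Im}z$, and hence

$$e^{-d(z,w)}\le|P(z)/P(w)|\le e^{d(z,w)}.\tag{2.1}$$

In particular, $y|P(iy)|$ is non-decreasing, $|P(iy)|/y$ is non-increasing, and the Pick functions with $|P(i)|=1$ form a compact family. Locally uniform convergence of Pick functions implies vague convergence of their measures on $\mathbb R$.

Note that $d\sigma_p=(1+s^2)\,d\mu$. We set

$$q=-1/p,\qquad a=a_q,\qquad\nu=\sigma_q,\qquad\rho(z)=|p(z)|/\operatorname{Im}z.$$

Since $h'=-q$, the Noshiro–Warschawski criterion shows that $h$ is univalent. The domain $\Omega=h(\mathbb H)$ satisfies $\Omega+t\subset\Omega$ for $t\ge0$. Koebe's estimates give

$$\frac1{2\rho(z)}\le\operatorname{dist}(h(z),\partial\Omega)\le\frac2{\rho(z)}.\tag{2.2}$$

By *reflection* we mean replacing $f$ by $-\overline{f(-\bar z)}$. This reflects $\mu$ and $\nu$, and replaces $h(z)$ by $\overline{h(-\bar z)}$.

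We use three further classical facts.

**(F1)** Along every orbit, $p(z_n)/y_n$ converges to a complex number with imaginary part $\alpha$. For parabolic maps this is due to Pommerenke [19]; see also [12, Theorem 2.1]. For hyperbolic maps it follows from Valiron's theorem [21] that $\arg z_n$ converges in $(0,\pi)$.

**(F2)** The semigroup $(\phi_t)$ is hyperbolic exactly when $\alpha>0$. It has positive step exactly when $\Omega$ lies in a horizontal half-plane [7, Theorem 9.3.5 and Corollary 10.1.12].

**(F3)** (Gehring–Hayman [16].) Let $h$ be univalent on $\mathbb H$, let $\Gamma$ be a hyperbolic geodesic segment, and let $\gamma\subset\mathbb H$ be any path with the same endpoints. Then $\int_\Gamma|h'||dz|\le C\int_\gamma|h'||dz|$, with $C$ absolute.

## 3. An almost conserved quantity

Put $\tau(z)=p(z)/\operatorname{Im}z$, so that $\rho=|\tau|$, and let

$$\omega(z)=\frac{f(z)-z}{f(z)-\bar z}=\frac{\tau(z)}{\tau(z)+2i}.$$

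Then $|\omega(z)|=\tanh\frac12d(z,f(z))$ is non-increasing along orbits, and

$$2|\omega|\le\rho\le\frac{2|\omega|}{1-|\omega|}.\tag{3.1}$$

Define $\arg\omega=\arg\tau-\arg(\tau+2i)$, with both arguments on the right in $[0,\pi]$, and set

$$V(z)=\operatorname{Im}h(z)+\tfrac12\arg\omega(z).$$

**Proposition 3.1.** *Suppose $|\omega(z)|\le\lambda<1$. Put $D=|\omega(z)|-|\omega(f(z))|$ and $\varepsilon=\operatorname{Im}\tau(z)$. Then, with $C$ depending only on $\lambda$,*

$$|V(f(z))-V(z)|\le CD,\tag{3.2}$$

$$\Big|\frac{p(z+tp(z))}{p(z)}-(1+\varepsilon t)\Big|^2\le CD\qquad(0\le t\le1).\tag{3.3}$$

*Proof.* Write $z=x+iy$, $\tau=\tau(z)$ and $\rho=|\tau|$. By (3.1), $0\le\varepsilon\le\rho\le M:=2\lambda/(1-\lambda)$. All constants below depend only on $M$.

*Step 1: normalization.* The Pick function $P(\zeta)=p(x+y\zeta)/y$ satisfies $P(i)=\tau$. Hence

$$P(\zeta)=\alpha\zeta+\operatorname{Re}\tau+\int\frac{1+s\zeta}{s-\zeta}\,dm(s),\qquad\alpha+m(\mathbb R)=\varepsilon,$$

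for a positive measure $m$. Since $\frac{1+s\zeta}{s-\zeta}=\zeta+\frac{1+\zeta^2}{s-\zeta}$, we can write

$$P(\zeta)=\tau+\varepsilon(\zeta-i)+(1+\zeta^2)K(\zeta),\qquad K(\zeta)=\int\frac{dm(s)}{s-\zeta}.$$

Write $K(i)=\kappa+i\delta$ with $\kappa,\delta$ real, so that $\delta=\int(1+s^2)^{-1}dm$.

Let $\zeta_t=i+t\tau$ for $0\le t\le1$. Since $\operatorname{Im}\zeta_t\ge1$, the ratio $|s-\zeta_t|/|s-i|$ lies between $(1+M)^{-1}$ and $1+M$ for all real $s$. Direct subtraction and the Cauchy–Schwarz inequality give

$$K(\zeta_t)=\kappa+i\delta+O(\rho\delta),\qquad|K(\zeta_t)|^2\le\varepsilon\int\frac{dm(s)}{|s-\zeta_t|^2}=O(\rho\delta).\tag{3.4}$$

*Step 2: the increment of $\operatorname{Im}h$.* We have

$$g(t):=\frac{p(z+tp(z))}{p(z)}=\frac{P(\zeta_t)}\tau=1+\varepsilon t+E(t),\qquad E(t)=t(2i+t\tau)K(\zeta_t).$$

By (3.4),

$$|E(t)|^2=O(\rho\delta),\qquad\operatorname{Im}E(t)=t(2+\varepsilon t)\kappa+O(\rho\delta).\tag{3.5}$$

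Also $|g(t)|\ge e^{-M}$ by (2.1), since $d(i,\zeta_t)\le M$. Now $h(f(z))-h(z)=\int_0^1dt/g(t)$, and

$$\frac1g=\frac1{1+\varepsilon t}-\frac E{(1+\varepsilon t)^2}+\frac{E^2}{(1+\varepsilon t)^2g}.$$

The function $t(2+\varepsilon t)/(1+\varepsilon t)^2$ is the derivative of $t^2/(1+\varepsilon t)$. Therefore

$$\operatorname{Im}\big(h(f(z))-h(z)\big)=-\frac\kappa{1+\varepsilon}+O(\rho\delta).\tag{3.6}$$

*Step 3: the increment of $\arg\omega$.* Put $k=K(\zeta_1)/(1+\varepsilon)$ and $\tau_1=\tau(f(z))=\tau g(1)/(1+\varepsilon)$. Then

$$\frac{\tau_1}\tau=1+(\tau+2i)k,\qquad\frac{\tau_1+2i}{\tau+2i}=1+\tau k.\tag{3.7}$$

For $u\neq-1$, any argument of $1+u$ that lies in $[-\pi,\pi]$ equals $\operatorname{Im}u+O(|u|^2)$. Applying this to both quotients and using (3.4), we get

$$\arg\omega(f(z))-\arg\omega(z)=\operatorname{Im}(2ik)+O(|k|^2)=\frac{2\kappa}{1+\varepsilon}+O(\rho\delta).$$

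Together with (3.6), this gives

$$V(f(z))-V(z)=O(\rho\delta).\tag{3.8}$$

*Step 4: the decrease of $|\omega|$.* Let $\delta_1=\int|s-\zeta_1|^{-2}dm\ge(1+M)^{-2}\delta$. Then $\operatorname{Im}k=\delta_1$ and $|k|^2\le\varepsilon\delta_1/(1+\varepsilon)^2$. By (3.7),

$$1-\frac{|\omega(f(z))|^2}{|\omega(z)|^2}=\frac{4\operatorname{Im}k-4(1+\varepsilon)|k|^2}{|1+\tau k|^2}\ge\frac{4\delta_1}{(1+\varepsilon)|1+\tau k|^2}\ge c\,\delta,$$

where we used $|k|\le1$. Since $|\omega(z)|\ge\rho/(M+2)$, it follows that $D\ge c'\rho\delta$. Now (3.8) gives (3.2), and (3.5) gives (3.3). ∎

## 4. Proof of Theorem A

Apply Proposition 3.1 along the orbit, with $\lambda=|\omega(z_0)|$. The numbers $D_n=|\omega(z_n)|-|\omega(z_{n+1})|$ are non-negative and have sum at most $1$. By (3.2), $V(z_n)$ converges. Hence $\operatorname{Im}h(z_n)$ is bounded.

By (3.3) and (F1),

$$g_n(t):=\frac{p(z_n+tp(z_n))}{p(z_n)}\to1+\alpha t\quad\text{uniformly on }[0,1].\tag{4.1}$$

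Consequently

$$h(z_{n+1})-h(z_n)=\int_0^1\frac{dt}{g_n(t)}\to\frac{\log(1+\alpha)}\alpha,\tag{4.2}$$

and in particular $\operatorname{Re}h(z_n)\to+\infty$.

By (3.1), the numbers $\rho_n=\rho(z_n)$ are bounded and comparable to $d(z_n,z_{n+1})$. By (2.2), $\Omega$ contains the disc of radius $1/(2\rho_n)$ about $h(z_n)$. The Schwarz–Pick lemma on that disc gives

$$d\big(z_n,h^{-1}(\xi)\big)\le C\rho_n|\xi-h(z_n)|\qquad\text{if }|\xi-h(z_n)|\le\frac1{4\rho_n}.\tag{4.3}$$

We now choose $w$. If $f$ has zero step, let $w$ be arbitrary. If $f$ has positive step, then $\tau(z_n)$ has a non-zero limit by (F1). So $\arg\omega(z_n)$ converges, and $\operatorname{Im}h(z_n)$ converges to some $v$. For large $N$ the point $\operatorname{Re}h(z_N)+iv$ lies in $\Omega$, and we let $w$ be its preimage under $h$.

In both cases put $t_n=\max\{0,\operatorname{Re}(h(z_n)-h(w))\}$. For large $n$,

$$|h(\phi_{t_n}(w))-h(z_n)|=|\operatorname{Im}h(w)-\operatorname{Im}h(z_n)|.$$

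In the first case this is bounded and $\rho_n\to0$. In the second it tends to $0$ and $\rho_n$ is bounded. So (4.3) gives the assertions about distances, and (4.2) gives the assertion about $t_{n+1}-t_n$.

By (F2), it remains to prove that

$$f\text{ has zero step}\iff\operatorname{Im}h(\mathbb H)=\mathbb R.\tag{4.4}$$

If $\rho_n\to0$, then $\Omega$ contains arbitrarily large discs whose centres $h(z_n)$ have bounded imaginary part. Thus $\operatorname{Im}h(\mathbb H)=\mathbb R$.

Conversely, suppose $\operatorname{Im}h(\mathbb H)=\mathbb R$. The open sets $\Omega-t$ increase with $t$ and cover $\mathbb C$, so each segment $[-iB,iB]$ lies in one of them. Hence, for each $B$, the domain $\Omega$ contains a half-strip $\{\operatorname{Re}\xi\ge t_B,\ |\operatorname{Im}\xi|\le B\}$. It follows that $\operatorname{dist}(h(z_n),\partial\Omega)\to\infty$, and (2.2) gives $\rho_n\to0$. ∎

## 5. Proof of Theorem B

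By (4.4), $f$ has positive step exactly when $\operatorname{Im}h$ is bounded below or bounded above. We express this first in terms of $\nu$, and then in terms of $\mu$.

**Lemma 5.1.** *The function $\operatorname{Im}h$ is bounded below on $\mathbb H$ if and only if $A=\lim_{y\to\infty}1/p(iy)$ exists in $[0,\infty)$ and $\nu((0,\infty))<\infty$.*

*Proof.* Suppose $\operatorname{Im}h>-B$. Then $h+iB$ is a Pick function, so its derivative $h'(iy)=1/p(iy)$ has a limit in $[0,\infty)$. Since $\partial_x\operatorname{Im}h=-\operatorname{Im}q$ and $h(i)=0$,

$$B\ge\int_0^\infty\operatorname{Im}q(x+i)\,dx\ge\int_{\mathbb R}\int_0^\infty\frac{dx}{(x-s)^2+1}\,d\nu(s)\ge\frac\pi2\,\nu((0,\infty)).$$

Conversely, assume the two conditions. Then $q(iy)\to-A$, so $a=0$. In the formula

$$\operatorname{Re}q(iy)=b_q-\int s\Big(\frac1{1+s^2}-\frac1{y^2+s^2}\Big)d\nu(s),\qquad y\ge1,$$

the contribution of $s\ge0$ is bounded. Monotone convergence on $s<0$ therefore gives $\int(1+|s|)^{-1}d\nu<\infty$. It follows that

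$$\frac1{p(z)}=A+\int\frac{d\nu(s)}{z-s}.$$

Integrating, we obtain

$$\operatorname{Im}h(z)=A(\operatorname{Im}z-1)+\int\big(\arg(z-s)-\arg(i-s)\big)d\nu(s)\ge-A-\int\arg(i-s)\,d\nu(s).$$

The last integral is finite, because $\nu([-1,\infty))<\infty$ and $\arg(i-s)\le1/|s|$ for $s<-1$. ∎

The next lemma is a substitute, valid for arbitrary measures, for the identity $\operatorname{Im}(-1/P)=\operatorname{Im}P/|P|^2$ between boundary densities.

**Lemma 5.2.** *Let $P$ be a Pick function with $\sigma_P([R,2R])=o(R|P(iR)|)$ as $R\to\infty$, and let $Q=-1/P$. Then there is $C$ such that, for all large $R$,*

$$\sigma_Q([R,2R])\le C\,\frac{\sigma_P([R/4,4R])}{|P(iR)|^2}.$$

*Proof.* Put $P_R(\zeta)=P(R\zeta)/|P(iR)|$ and $Q_R=-1/P_R$. For Borel sets $X\subset\mathbb R$,

$$\sigma_{P_R}(X)=\frac{\sigma_P(RX)}{R|P(iR)|},\qquad\sigma_{Q_R}(X)=\frac{|P(iR)|\,\sigma_Q(RX)}R.\tag{5.1}$$

By the hypothesis and (2.1), $\sigma_{P_R}(X)\to0$ for each compact $X\subset(0,\infty)$.

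Call $L$ a *limit function* if $P_{R_j}\to L$ locally uniformly in $\mathbb H$ for some $R_j\to\infty$. Every sequence $R_j\to\infty$ has a subsequence that yields one. A limit function is a Pick function with $|L(i)|=1$ and $\operatorname{supp}\sigma_L\subset(-\infty,0]$. So it is holomorphic on $\mathbb C\setminus(-\infty,0]$. It is either the constant $\pm1$, or real and strictly increasing on $(0,\infty)$.

*Step 1: no limit function vanishes on $(0,\infty)$.* Let $\eta=e^{i\pi/4}$. For a non-constant limit function $L$ and $t>0$,

$$\frac d{dt}\operatorname{Re}L(t\eta)=\operatorname{Re}\Big(a_L\eta+\int\frac{\eta\,d\sigma_L(s)}{(t\eta-s)^2}\Big)>0,$$

because $0<\arg(t\eta-s)\le\pi/4$ for $s\le0$.

Let $u(R)=\operatorname{Re}P(R\eta)$. Suppose $u(R_j)=0$ and $u'(R_j)\le0$ along some sequence $R_j\to\infty$. Then some limit function satisfies $\operatorname{Re}L(\eta)=0$ and $\operatorname{Re}(\eta L'(\eta))\le0$, which is impossible. Thus $u'>0$ at every large zero of $u$, and so $u$ eventually has constant sign. Consequently, for each limit function $L$, the function $t\mapsto\operatorname{Re}L(t\eta)$ does not take both signs.

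Now suppose $L(x_*)=0$ for some $x_*>0$. The harmonic function $\arg L:\mathbb H\to(0,\pi)$ has boundary value $\pi$ on $(0,x_*)$ and $0$ on $(x_*,\infty)$. Seen from $t\eta$, the harmonic measure of the first interval tends to $3/4$ as $t\to0$, and that of the second tends to $3/4$ as $t\to\infty$. Hence $\operatorname{Re}L(t\eta)$ is negative for small $t$ and positive for large $t$. This is a contradiction.

*Step 2: removing the local mass.* Let $I=[1/4,4]$ and $m_R=\sigma_{P_R}(I)$, so that $m_R\to0$. Define

$$\widetilde P_R(\zeta)=P_R(\zeta)-\int_I\frac{d\sigma_{P_R}(s)}{s-\zeta}.$$

By the representation formula, for large $R$ these functions are holomorphic and locally uniformly bounded on $(\mathbb C\setminus\mathbb R)\cup(1/4,4)$.

Let $B$ be the closed disc with diameter $[1/2,3]$. If $P_{R_j}\to L$, then $\widetilde P_{R_j}\to L$ uniformly on $B$, by Vitali's theorem. By Step 1, $L$ has no zero in $B$. Hence there is $c>0$ such that $|\widetilde P_R|\ge c$ on $B$ for all large $R$.

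On $\partial B\setminus\mathbb R$ we have $|P_R-\widetilde P_R|\le m_R/|\operatorname{Im}\zeta|$. By (2.1) and symmetry, we also have $1/|P_R|\le C/|\operatorname{Im}\zeta|$ there. Thus

$$\Big|Q_R(\zeta)+\frac1{\widetilde P_R(\zeta)}\Big|\le\frac{Cm_R}{|\operatorname{Im}\zeta|^2},\qquad\zeta\in\partial B\setminus\mathbb R.$$

*Step 3: Stieltjes inversion.* The polynomial $\chi(\zeta)=(\zeta-\frac12)^2(\zeta-3)^2$ satisfies $|\chi(\zeta)|=\frac{25}4|\operatorname{Im}\zeta|^2$ on $\partial B$. This justifies Fubini's theorem when we integrate the representation of $Q_R$ against $\chi$. Since $1/\widetilde P_R$ is holomorphic near $B$, Cauchy's formula gives

$$\int_{[1/2,3]}\chi\,d\sigma_{Q_R}=-\frac1{2\pi i}\oint_{\partial B}\chi\,Q_R\,d\zeta=-\frac1{2\pi i}\oint_{\partial B}\chi\Big(Q_R+\frac1{\widetilde P_R}\Big)d\zeta=O(m_R).$$

As $\chi\ge0$ on $\mathbb R$ and $\chi\ge1$ on $[1,2]$, we get $\sigma_{Q_R}([1,2])\le Cm_R$. By (5.1), this is the claim. ∎

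*Proof of Theorem B.* By (4.4), Lemma 5.1 and reflection, it suffices to show that

$$J_+<\infty\iff\nu((0,\infty))<\infty.$$

Since $f$ is parabolic, $|p(iR)|=o(R)$. By (2.1), $|p(is)|\asymp|p(iR)|$ for $s\in[R/4,4R]$.

If $J_+<\infty$, then $\sigma_p([R,2R])=o(|p(iR)|^2)=o(R|p(iR)|)$. Lemma 5.2 with $P=p$ gives

$$\nu([R,2R])\le C\,\frac{\sigma_p([R/4,4R])}{|p(iR)|^2}.$$

Summing over large $R=2^j$ shows that $\nu((0,\infty))<\infty$.

Conversely, suppose $\nu((0,\infty))<\infty$. Since $R|q(iR)|\to\infty$, Lemma 5.2 applies with $P=q$ and $Q=p$. It gives

$$\frac{\sigma_p([R,2R])}{|p(iR)|^2}\le C\,\nu([R/4,4R]).$$

Summing over large $R=2^j$ shows that $J_+<\infty$. ∎

## 6. Proof of Theorem C

Write $T(R)=\int_1^R|q(iy)|\,dy$. Orbits may be very tangential, so we need an estimate for $h$ that holds up to the boundary.

**Lemma 6.1.** *If $z\in\mathbb H$ and $|z|=R$, then $\operatorname{Re}h(z)\le\operatorname{Re}h(iR)+R|q(iR)|$.*

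*Proof.* Write

$$Rq(R\zeta)=a'\zeta+b'+\int\frac{1+s\zeta}{s-\zeta}\,dm(s),$$

with $a'\ge0$, $m\ge0$ and $b'=R\operatorname{Re}q(iR)$. Let $\xi=\operatorname{Re}z/R$. Integrate from $i$ to $z/R$, using $h'=-q$ and $\frac{1+s\zeta}{s-\zeta}=-s+\frac{1+s^2}{s-\zeta}$. This gives

$$\operatorname{Re}\big(h(z)-h(iR)\big)=-a'\xi^2-b'\xi+\int\Big[s\xi+\frac{1+s^2}2\log\Big(1-\frac{2s\xi}{1+s^2}\Big)\Big]dm(s).$$

The integrand is non-positive because $\log(1-u)\le-u$. So the right side is at most $|b'|$. ∎

*The lower bound in (1.1).* Let $f$ be parabolic. By (4.2),

$$h(z_n)=n+o(n).\tag{6.1}$$

For $y\le R$ we have $|q(iy)|\ge(y/R)|q(iR)|$, so $T(R)\ge\frac12(1-R^{-2})R|q(iR)|$. Also $\operatorname{Re}h(iR)\le T(R)$. Lemma 6.1 therefore gives $n+o(n)\le(3+o(1))\,T(|z_n|)$, which proves the lower bound.

*The upper bound in (1.1).* Let $\gamma$ be the polygon with vertices $i,z_0,\dots,z_n$. By (4.1),

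$$\int_\gamma|h'||dz|=O(1)+\sum_{j<n}\int_0^1\frac{dt}{|g_j(t)|}=n+o(n).$$

Let $\Gamma$ be the geodesic segment from $i$ to $z_n$, and suppose $R=|z_n|\ge2$. We claim that

$$|\operatorname{Re}\zeta|\le\tfrac34|\zeta|\qquad\text{for }\zeta\in\Gamma\text{ with }1\le|\zeta|\le R/2.$$

This is clear if $x_n=0$. Otherwise $\Gamma$ lies on a circle $|\zeta|^2=1+2c\operatorname{Re}\zeta$, where $|c|=(R^2-1)/(2|x_n|)\ge R/3$, and the claim follows.

By (2.1), $|q(\zeta)|\ge c_0|q(i|\zeta|)|$ at these points, with $c_0>0$ absolute. Hence (F3) gives

$$c_0T(R/2)\le\int_\Gamma|h'||dz|\le C(n+o(n)).$$

Finally, $|q(2iy)|\le2|q(iy)|$ implies $T(R)\le T(2)+4T(R/2)$. This completes the proof of (1.1).

*The limit (1.2).* The function $y|p(iy)|$ is non-decreasing and tends to $1/a\in(0,\infty]$. So we must show that $|z_n|^2/n\to2/a$.

Suppose $a=0$. If $f$ is hyperbolic, then $y_n\ge(1+\alpha)^ny_0$ and the claim is clear. If $f$ is parabolic, then $T(R)=o(R^2)$, and (1.1) gives $n=o(|z_n|^2)$.

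Suppose $a>0$. Then $f$ is parabolic. Since $q(z)/z\to a$ non-tangentially, the univalent functions $h_n(\zeta)=h(\sqrt n\,\zeta)/n$ converge to $-a\zeta^2/2$ locally uniformly in $\mathbb H$. By (6.1) and Hurwitz's theorem, the equation $h_n(\zeta)=h(z_n)/n$ has solutions tending to $i\sqrt{2/a}$. By univalence, its only solution is $z_n/\sqrt n$. Therefore

$$z_n/\sqrt n\to i\sqrt{2/a}.\tag{6.2}$$

(This case is a form of the monotone central limit theorem; compare [22].)

It remains to identify when $a>0$. If $y|p(iy)|$ is bounded, then $\alpha=0$, and $\sigma_p(\mathbb R)=\lim y\operatorname{Im}p(iy)$ is finite. Whenever these two properties hold,

$$p(z)=\beta-\int s\,d\mu+\int\frac{d\sigma_p(s)}{s-z}.$$

Then $y|p(iy)|$ is bounded exactly when $\beta=\int s\,d\mu$, and in that case its limit is $\sigma_p(\mathbb R)=\int(1+s^2)\,d\mu$. ∎

## 7. Proof of Theorem D

Put $I_\pm=\int_{\pm s>1}|s|^{-1}d\nu(s)$. We have

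$$\frac{\operatorname{Im}q(iy)}y=a+\int\frac{d\nu(s)}{s^2+y^2},\qquad\int_1^\infty\frac{dy}{s^2+y^2}\asymp\frac1{1+|s|}.$$

So the integral in Theorem D is finite exactly when $a=0$ and $I_++I_-<\infty$. If $a>0$, the series diverges by (6.2). Assume from now on that $a=0$.

*Passing to the flow.* Take $w$ and $t_n$ from Theorem A, and put $w_t=\phi_t(w)$. For large $n$, the gaps $t_{n+1}-t_n$ lie between two positive constants. For $t\in[t_n,t_{n+1}]$,

$$d(z_n,w_t)\le d(z_n,w_{t_n})+d(w,w_{t-t_n})=O(1).$$

Harnack's inequality for the positive harmonic function $\operatorname{Im}(-1/z)$ now shows that

$$\sum\frac{y_n}{|z_n|^2}<\infty\iff\int_0^\infty\operatorname{Im}\frac{-1}{w_t}\,dt<\infty.$$

The function $q(z)/z$ has a primitive on $\mathbb H$ of the form

$$U(z)=b_0\log z+U_0(z)-\int_{|s|>1}\log\Big(1-\frac zs\Big)\frac{d\nu(s)}s.$$

Here $b_0$ is real, the logarithms are principal, and $U_0$ is a primitive of $z^{-1}\int_{[-1,1]}(s-z)^{-1}d\nu(s)$, so that $U_0$ is bounded for $|z|\ge2$. Since $pq=-1$,

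$$\frac d{dt}U(w_t)=-\frac1{w_t}.\tag{7.1}$$

Thus the series converges exactly when $\operatorname{Im}U(w_t)$ is bounded. For $|z|\ge2$,

$$\operatorname{Im}U(z)=O(1)+\int_{|s|>1}\Big|\arg\Big(1-\frac zs\Big)\Big|\frac{d\nu(s)}{|s|}.\tag{7.2}$$

If $I_++I_-<\infty$, this is bounded, and the series converges.

*The converse.* Suppose that $\operatorname{Im}U(w_t)$ is bounded but $I_++I_-=\infty$. By reflection we may assume $I_-=\infty$.

Recall that $w_t\to\infty$. If $\vartheta\in[0,\pi]$ is a cluster value of $\arg w_t$, then (7.2) and Fatou's lemma give

$$\vartheta I_-+(\pi-\vartheta)I_+<\infty,$$

with the convention $0\cdot\infty=0$. Hence $\arg w_t\to0$ and $I_+<\infty$. In particular $\operatorname{Re}w_t>0$ for large $t$, so $\operatorname{Re}U(w_t)$ is eventually decreasing, by (7.1).

On the other hand, for $\operatorname{Re}z>0$ and $|z|\ge2$,

$$\operatorname{Re}U(z)\ge b_0\log|z|-C-I_+\log(1+|z|)+\int_{s<-1}\log\Big|1+\frac z{|s|}\Big|\,\frac{d\nu(s)}{|s|}.$$

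The last logarithm is non-negative, and for fixed $s$ its ratio to $\log|z|$ tends to $1$ as $z\to\infty$. Since $I_-=\infty$, Fatou's lemma gives $\operatorname{Re}U(w_t)/\log|w_t|\to+\infty$. This is a contradiction. ∎

### A probabilistic form

Every parabolic $f$ can be written as $1/f(z)=\mathbb E\,(z-X)^{-1}$ for a real random variable $X$. The iterates of $f$ then describe the monotone convolution powers of the law of $X$; see [22].

**Corollary 7.1.** *Let $Y$ be a standard exponential random variable independent of $X$. Then $\sum y_n/|z_n|^2=\infty$ if and only if the classical random walk with independent steps distributed as $XY$ is recurrent. In particular, a parabolic inner function is recurrent exactly when this walk is.*

*Proof.* For $y>0$, the characteristic function $\Phi(t)=\mathbb E\,e^{-itXY}=\mathbb E\,(1+itX)^{-1}$ satisfies $\Phi(1/y)=iy/f(iy)$. Hence $\Phi(t)\neq1$ for $t\neq0$, and

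$$\int_0^1\operatorname{Re}\frac1{1-\Phi(t)}\,dt=\int_1^\infty\big(1+y\operatorname{Im}q(iy)\big)\frac{dy}{y^2}.$$

By the Ornstein–Stone form of the Chung–Fuchs criterion [18, 20], the walk is recurrent exactly when the left side is infinite. Now apply Theorem D. ∎
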